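# Many Faces and Few Facets: Dense Families and Neighborly Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract:** We bound the size of a dense family of $(k-1)$-faces of a convex $d$-polytope in terms of the number of facets alone. The exponent is optimal for all $k$ and $d$, and the case $k=1$ is the asymptotic Upper Bound Theorem. It follows that a polytope with at most $n$ vertices and at most $n$ facets can have on the order of $n^k$ faces of dimension $k-1$ if and only if $d\ge 3k-1$. We also prove that the least number of facets of a $k$-neighborly $(2k+1)$-polytope with $n$ vertices has order $n^k$. For $k=2$, this closes the gap between Maksimenko's lower bound $n^{4/3}$ and the quadratic upper bound.

## Introduction

A convex $d$-polytope with $n$ vertices has $O(n^{\lfloor d/2\rfloor})$ faces, and so does one with $n$ facets. Much less is known when both numbers are bounded by $n$. The resulting problem of "fat-lattice" or "intricate" polytopes was raised in dimension four by Kalai, Perles and Stanley. In general it arises from the work of Avis, Bremner and Seidel on convex hull algorithms; see [AvBrSe] and [Er]. The standard example is the join of $k$ polygons. It has dimension $3k-1$, it has as many facets as vertices, and a fixed proportion of its $k$-sets of vertices span faces. A cyclic polytope has the last property already in dimension $2k$, but it needs on the order of $n^k$ facets.

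A related problem concerns $k$-neighborly polytopes, in which *every* $k$-set of vertices spans a face. In dimension $2k$ these are simplicial, and their face numbers are known. From dimension $2k+1$ on, a facet may contain arbitrarily many vertices, so a small number of facets might suffice. Maksimenko [Ma$_1$, Ma$_2$] studied the least number of facets for $k=2$ and conjectured that it is never below the number $n$ of vertices. In dimension five he obtained a lower bound of order $n^{4/3}$, while pyramids over cyclic polytopes have quadratically many facets.

We solve the first problem for dense families of faces, and we determine the order of growth in the second for dimension $2k+1$. We do not determine the maximal total number of faces in the first problem, and we do not settle Maksimenko's conjecture in all dimensions.

To state the first result, let $X_1,\dots,X_k$ be non-empty sets of vertices of a polytope $P$. A *$k$-partite family of faces* is a non-empty set $E\subset X_1\times\dots\times X_k$ such that each tuple in $E$ is an affine basis of a $(k-1)$-face, and different tuples belong to different faces. Its *density* is $|E|/(|X_1|\cdots|X_k|)$. The sets $X_i$ may overlap, and the faces need not be simplices.

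**Dense Upper Bound Theorem.** *For $1\le k\le d$, there are constants $C=C(d,k)$ and $s=s(k)\ge1$ with the following property. If a $d$-polytope with $N$ facets has a $k$-partite family of faces of density $\delta$, then*
$$|X_1|\cdots|X_k|\;\le\;C\,\delta^{-s}\,N^{\lfloor (d+1-k)/2\rfloor}.$$
*For all $k$ and $d$, the exponent of $N$ is best possible, even for $\delta=1$.*

As a consequence, the join of polygons has the least possible dimension.

**Threshold Theorem.** *Fix $1\le k\le d$. Let $M(n)$ be the largest number of $(k-1)$-faces of a $d$-polytope with at most $n$ vertices and at most $n$ facets. Then*
$$M(n)=\Theta(n^k)\quad\text{if } d\ge 3k-1,\qquad M(n)=O(n^{k-1/s(k)})\quad\text{if } d<3k-1.$$

For neighborly polytopes, we prove the following.

**Neighborly Facet Theorem.** *For fixed $k\ge2$, the least number of facets of a $k$-neighborly $(2k+1)$-polytope with $n$ vertices is $\Theta(n^k)$. A $2$-neighborly $5$-polytope with $n$ vertices has at least $(n^2+9n-60)/15$ facets.*

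For the first two theorems, we find an affine subspace of codimension $k-1$ that crosses many faces of the family. These faces become distinct vertices of a section of the polytope. The subspace comes from a version of the point selection theorem of [BáFüLo] and [AlBáFüKl] that yields interior points without any general position assumption. For the third theorem, we compare the toric $h$-polynomial of the polytope with those of its vertex figures. The Hard Lefschetz Theorem then forces many facets to be small.

## 0. Preliminaries

We fix the notation and state the known results that we use.

**0.1** Polytopes are convex, and $f_j(P)$ denotes the number of $j$-dimensional faces of $P$. The empty set is a face of dimension $-1$. A face of codimension $c$ is an intersection of $c$ facets. For a vertex $v$, the vertex figure $P/v$ is a polytope whose faces are the $G/v$ with $G$ a face of $P$ containing $v$.

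A polytope is *$k$-neighborly* if every set of at most $k$ vertices is the vertex set of a proper face. This property passes to faces of dimension at least $k$. For $k\ge2$, the vertex figures of a $k$-neighborly polytope with $n$ vertices are $(k-1)$-neighborly and have $n-1$ vertices.

**0.2** We use the Upper Bound Theorem [Mc] in this form. For every $e\ge0$ there is a constant $U_e$ such that a polytope defined by $N\ge1$ linear inequalities in an affine space of dimension $e$ has at most $U_eN^{\lfloor e/2\rfloor}$ vertices.

**0.3** The *join* $P_1*\dots*P_k$ is the convex hull of copies of the $P_i$ placed in independent affine subspaces. Its dimension is $\sum(\dim P_i+1)-1$, and its faces are the joins of faces of the factors. The number of vertices and the number of facets are both additive, where a point counts as having one facet.

**0.4** Let $k\ge2$, let $r$ be a prime, and put $T:=2r-1$. Let $K$ be the simplicial complex with vertices $(i,t)$, where $1\le i\le k$ and $1\le t\le T$, and with maximal simplices
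$$\tau=\{(1,t_1),\dots,(k,t_k)\}.$$
The colored Tverberg theorem of Živaljević and Vrećica [ŽiVr] states that for every continuous map $|K|\to\mathbf R^{k-1}$, there are $r$ pairwise disjoint simplices whose images have a common point. Since $T\ge r$, they can be enlarged to pairwise disjoint maximal simplices.

**0.5** The toric polynomials of Stanley [St] are defined recursively. One puts $g(\emptyset,t):=1$, and for a polytope $Q$ of dimension $e\ge0$,
$$h(Q,t)=\sum_{j=0}^e h_j(Q)\,t^j:=\sum_{G\ne Q}g(G,t)\,(t-1)^{e-1-\dim G},\tag{0.5.1}$$
$$g(Q,t):=h_0(Q)+\sum_{j=1}^{\lfloor e/2\rfloor}\bigl(h_j(Q)-h_{j-1}(Q)\bigr)t^j .$$
The sum in (0.5.1) runs over all faces other than $Q$, including the empty face. Setting $t=1$ gives, for $e\ge1$,
$$\sum_{j=0}^e h_j(Q)=\sum_{G\text{ facet of }Q}h_{\lfloor (e-1)/2\rfloor}(G).\tag{0.5.2}$$
Two further properties hold for every polytope, rational or not:

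(a) *Duality* [St]: $h_j(Q)=h_{e-j}(Q)$.

(b) *Unimodality* [Kar]: $h_{j-1}(Q)\le h_j(Q)$ for $1\le j\le e/2$.

Property (b) is a consequence of Karu's Hard Lefschetz Theorem for the combinatorial intersection cohomology of [BBFK] and [BreLu].

## 1. Common Interior Points of Simplicial Cones

We work with vectors rather than affine points, since the induction in 1.3 passes to a quotient space.

**1.1 Definition.** *Let $W$ be a real vector space of dimension $k$. A **system of bases** in $W$ consists of finite non-empty sets $X_1,\dots,X_k$, maps $u_i:X_i\to W$, and a non-empty subset $E$ of $X:=X_1\times\dots\times X_k$, such that $u_1(x_1),\dots,u_k(x_k)$ is a basis of $W$ for every $e=(x_1,\dots,x_k)\in E$.*

We write $\sigma(e)$ for the closed cone generated by that basis, and we call $\delta:=|E|/|X|$ the density. The maps $u_i$ need not be injective.

The next lemma adapts the proof of the point selection theorem in [BáFüLo] and [AlBáFüKl] to cones.

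**1.2 Lemma.** *For $k\ge2$, there are constants $a_k>0$ and $b_k\ge1$ such that, for every system of bases of density $\delta$, some non-zero vector lies in $\sigma(e)$ for at least $a_k\delta^{b_k}|X|$ tuples $e\in E$.*

**Proof.** Let $\theta|X|$ be the largest number of tuples in $E$ whose cones contain a common non-zero vector. Choose a Euclidean structure on $W$ and a unit vector $p$, and put
$$E':=\{e\in E\;;\;p\notin\sigma(e)\}.$$
If $|E'|<|E|/2$, then $\theta\ge\delta/2$. We may therefore assume that $E'$ has density at least $\delta/2$.

Let $r$ be the least prime with $r\ge k$, and take $T$ and $K$ as in 0.4. Choose elements $x_{i,t}\in X_i$ uniformly and independently, one for each vertex $(i,t)$ of $K$. A maximal simplex $\tau$ then determines a tuple
$$e(\tau):=(x_{1,t_1},\dots,x_{k,t_k})\in X .$$
Let $\mathcal B$ be the event that all these tuples lie in $E'$. We claim that
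$$\Pr(\mathcal B)\ge(\delta/2)^{T^k}.\tag{1.2.1}$$
For $0\le j\le k$, let $p_j$ be the probability that $e(\tau)\in E'$ for all $\tau$ with $t_{j+1}=\dots=t_k=1$. Then $p_0\ge\delta/2$ and $p_k=\Pr(\mathcal B)$. Condition on all $x_{i,t}$ with $i\ne j$. The conditional probability of the event defining $p_j$ is the $T$-th power of that of the event defining $p_{j-1}$. Jensen's inequality gives $p_j\ge p_{j-1}^T$, and (1.2.1) follows.

Suppose that $\mathcal B$ occurs. Map the vertex $(i,t)$ to $u_i(x_{i,t})$ and extend affinely on each simplex. The resulting map $|K|\to W$ avoids the closed ray through $p$, including the origin. Radial projection thus gives a continuous map
$$|K|\longrightarrow S^{k-1}\setminus\{p\}\cong\mathbf R^{k-1}.$$
By 0.4, there are pairwise disjoint maximal simplices $\tau_1,\dots,\tau_k$ with
$$\sigma(e(\tau_1))\cap\dots\cap\sigma(e(\tau_k))\ne\{0\}.$$
This intersection is a pointed polyhedral cone, so it has an extreme ray $\rho$. Each of the $k$ cones is defined by the non-negativity of its $k$ coordinate forms, and the line spanned by $\rho$ is the common kernel of $k-1$ of these $k^2$ forms. Hence one of the cones is not needed to define that line. After renumbering, it is the last one.

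Once $e(\tau_1),\dots,e(\tau_{k-1})$ are given, there are at most $R:=2\binom{k^2}{k-1}$ possibilities for $\rho$. For a fixed sequence of pairwise disjoint simplices $\tau_1,\dots,\tau_k$, the tuple $e(\tau_k)$ is uniformly distributed on $X$ and independent of the other $k-1$ tuples. So the probability that all $k$ tuples lie in $E$ and that $\sigma(e(\tau_k))$ contains one of those rays is at most $R\theta$. There are at most $T^{k^2}$ sequences. Together with (1.2.1), this yields
$$(\delta/2)^{T^k}\le T^{k^2}R\,\theta ,$$
which proves the lemma. ∎

The vector found in 1.2 may lie on the boundary of every cone that contains it. For our application, it has to be moved into the interior.

**1.3 Theorem.** *For $k\ge1$, there are constants $c_k>0$ and $s_k\ge1$ such that, for every system of bases of density $\delta$, some vector lies in the interior of $\sigma(e)$ for at least $c_k\delta^{s_k}|X|$ tuples $e\in E$.*

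**Proof.** We use induction on $k$. For $k=1$, at least half of the vectors point in the same direction, so $c_1=1/2$ and $s_1=1$ will do.

Let $k\ge2$, and let $z\ne0$ be given by 1.2. Whenever $z\in\sigma(e)$, the coordinates of $z$ in the basis belonging to $e$ are non-negative, and one of them is positive. After renumbering the factors of $X$, we obtain a subset $E_1\subset E$ of density
$$\delta_1\ge a_k\delta^{b_k}/k$$
such that every $(x_1,\dots,x_k)\in E_1$ satisfies
$$z=\sum_{i=1}^k\lambda_i\,u_i(x_i)\quad\text{with all }\lambda_i\ge0\text{ and }\lambda_k>0.\tag{1.3.1}$$

Put $X':=X_1\times\dots\times X_{k-1}$. Let $E_2\subset X'$ consist of the tuples that have at least $\delta_1|X_k|/2$ extensions in $E_1$. The other tuples account for at most half of $E_1$, so $E_2$ has density at least $\delta_1/2$ in $X'$. Since $\lambda_k\neq0$ in (1.3.1), every tuple in $E_2$ gives a basis of $W/\mathbf Rz$.

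By the induction hypothesis, there are a vector $z'\in W$ and a subset $E_3\subset E_2$, of density at least $c_{k-1}(\delta_1/2)^{s_{k-1}}$ in $X'$, such that every $(x_1,\dots,x_{k-1})\in E_3$ satisfies
$$z'=\sum_{i=1}^{k-1}\mu_i\,u_i(x_i)+\mu z\quad\text{with all }\mu_i>0\text{ and }\mu\in\mathbf R.\tag{1.3.2}$$
Choose $m\in\mathbf R$ such that $m+\mu>0$ for each of the finitely many values of $\mu$ that occur. If $e\in E_1$ extends a tuple in $E_3$, then (1.3.1) and (1.3.2) show that all coordinates of $z'+mz$ in the basis belonging to $e$ are positive. The number of such $e$ is at least
$$c_{k-1}(\delta_1/2)^{s_{k-1}+1}|X| .$$
This proves the assertion with $s_k:=b_k(s_{k-1}+1)$. ∎

## 2. Dense Families of Faces

In this section, $P\subset\mathbf R^d$ is a $d$-polytope with $N$ facets, and $1\le k\le d$. We put
$$j:=\Bigl\lfloor\frac{d+1-k}2\Bigr\rfloor .$$
For a $k$-partite family of faces $E\subset X=X_1\times\dots\times X_k$, we denote by $G(e)$ the face belonging to $e\in E$.

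**2.1 Proposition.** *If $E$ has density $\delta$, then there is an affine subspace $L$ of dimension $d+1-k$ with the following property. For at least $c_k\delta^{s_k}|X|$ tuples $e\in E$, the intersection $L\cap G(e)$ is a single point in the relative interior of $G(e)$.*

**Proof.** A generic linear surjection $\pi:\mathbf R^d\to\mathbf R^{k-1}$ is bijective on the affine hull of each of the finitely many faces $G(e)$. The maps
$$u_i(x):=(1,\pi(x))\in\mathbf R^k$$
therefore turn $E$ into a system of bases. Let $z$ be the vector provided by 1.3. Its first coordinate is positive, so we may assume that $z=(1,y)$. Put $L:=\pi^{-1}(y)$.

The subspace $L$ meets the affine hull of each $G(e)$ in exactly one point. If $z$ is an interior vector of $\sigma(e)$, that point has positive barycentric coordinates with respect to $e$. It then lies in the relative interior of a $(k-1)$-simplex contained in $G(e)$, and hence in the relative interior of $G(e)$. ∎

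**2.2 Theorem.** *With $C:=U_{d+1-k}/c_k$ and $s:=s_k$, every $k$-partite family of faces of density $\delta$ satisfies*
$$|X|\le C\,\delta^{-s}N^{j}.$$

**Proof.** Let $L$ be as in 2.1. The polytope $P\cap L$ is defined in $L$ by $N$ inequalities, and its intersection with a face of $P$ is a face of $P\cap L$. Each point found in 2.1 is therefore a vertex of $P\cap L$. These points are distinct, because different faces of $P$ have disjoint relative interiors. By 0.2,
$$c_k\delta^{s_k}|X|\le U_{d+1-k}N^j.\qquad∎$$

The following example completes the proof of the Dense Upper Bound Theorem.

**2.3 Example.** Write $j=j_1+\dots+j_k$ with integers $j_i\ge0$. Let $P_i$ be the product of $j_i$ polygons with $q$ vertices each, the empty product being a point. Then $P_i$ has dimension $2j_i$, it has $q^{j_i}$ vertices, and it has at most $j_iq+1$ facets.

The join $P_1*\dots*P_k$ has dimension $2j+k-1$, which equals $d$ or $d-1$. In the second case, join one more point to it. We obtain a $d$-polytope with $N\le jq+k+1$ facets. Let $X_i$ be the vertex set of $P_i$. By 0.3, the whole product $X$ is a $k$-partite family of faces, and $|X|=q^j$. Hence the exponent in 2.2 cannot be lowered.

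**2.4 Corollary.** *Every $d$-polytope satisfies*
$$f_{k-1}^{\;s}\le C\,f_0^{\,k(s-1)}\,f_{d-1}^{\;j}.\tag{2.4.1}$$

**Proof.** Let each $X_i$ be the set of all vertices. Choose one ordered affine basis among the vertices of each $(k-1)$-face. This gives a family of density $f_{k-1}/f_0^k$, to which we apply 2.2. ∎

**Proof of the Threshold Theorem.** If $d<3k-1$, then $j\le k-1$. For $f_0\le n$ and $f_{d-1}\le n$, the right hand side of (2.4.1) is at most $Cn^{ks-1}$. Hence $f_{k-1}=O(n^{k-1/s})$.

If $d\ge3k-1$, let $n$ be large and put $q:=\lfloor (n-d)/k\rfloor$. The join of $k$ polygons with $q$ vertices each and of $d+1-3k$ points has dimension $d$. It has $kq+d+1-3k\le n$ vertices, equally many facets, and at least $q^k$ faces of dimension $k-1$. Thus $M(n)=\Omega(n^k)$. Conversely, $M(n)\le\binom nk$, since a face is determined by an affine basis. ∎

**2.5 Corollary.** *Let $d\ge2$. If the graph of a $d$-polytope with $N$ facets contains the complete bipartite graph $K_{a,b}$, then $ab=O(N^{\lfloor (d-1)/2\rfloor})$. The exponent is optimal.*

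**Proof.** This is the case $k=2$, $\delta=1$ of 2.2 and 2.3. ∎

## 3. The Facets of a Neighborly Polytope

Throughout this section, $k\ge2$. We begin with two standard observations; for the first, see [Gr, Chapter 7].

**3.1 Lemma.** (i) *In a $k$-neighborly polytope, every face of dimension at most $2k-1$ is a simplex.*

(ii) *Let $Q$ be an $i$-neighborly polytope of dimension $e\ge2$ with $p$ vertices, all of whose faces of dimension at most $e-2$ are simplices. Then*
$$h_j(Q)=\binom{p-e-1+j}{j}\qquad\text{for }0\le j\le\min(i,\lfloor e/2\rfloor).$$

**Proof.** (i) A face of dimension $e\le2k-1$ that is not a simplex has at least $e+2$ vertices. In a Radon partition of $e+2$ of them, one part has at most $k$ elements, so it is the vertex set of a face. The convex hull of the other part meets that face. Hence a vertex of the other part lies in that face, a contradiction.

(ii) By duality, $h_j(Q)$ is the coefficient of $t^{e-j}$ in (0.5.1). A facet contributes a polynomial of degree at most $\lfloor (e-1)/2\rfloor$, which is less than $e-j$. Every other face is a simplex, and a simplex has $g=1$. So only faces with $l\le j$ vertices contribute, and there are $\binom pl$ of these. We obtain
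$$h_j(Q)=\sum_{l=0}^j(-1)^{j-l}\binom{e-l}{j-l}\binom pl .$$
This is the coefficient of $t^j$ in $(1-t)^e\bigl(1+\frac t{1-t}\bigr)^p=(1-t)^{e-p}$. ∎

Now let $P$ be a $k$-neighborly $(2k+1)$-polytope with $n$ vertices, so that $n\ge2k+2$. For a facet $F$, let $n_F\ge2k+1$ be its number of vertices. We put
$$w_F:=\binom{n_F-k-2}{k-1},\qquad A:=\binom{n-k-2}{k-1},\qquad B:=\binom{n-k-3}{k-1}.$$
All these numbers are positive. In the sums below, $F$ runs over the facets of $P$.

**3.2 Proposition.** *We have*
$$\sum_F(n_F-k-1)\,w_F=2(n-k-1)A\tag{3.2.1}$$
*and*
$$(k+1)\sum_Fw_F\ge 2(k+1)A+nB.\tag{3.2.2}$$

**Proof.** By 3.1 (i), part (ii) of that lemma applies to $P$, to each facet $F$, and to the vertex figures $P/v$ and $F/v$. It gives
$$h_j(P)=\binom{n-2k-2+j}{j}\ \ (j\le k),\qquad h_k(F)=\binom{n_F-k-1}{k},$$
$$h_j(P/v)=\binom{n-2k-2+j}{j}\ \ (j\le k-1),\qquad h_{k-1}(F/v)=w_F .$$

We first apply (0.5.2) to $P$. Since $P$ has odd dimension $2k+1$, duality yields
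$$\sum_F\binom{n_F-k-1}{k}=2\sum_{j=0}^kh_j(P)=2\binom{n-k-1}{k}.$$
Multiplication by $k$ gives (3.2.1).

We next apply (0.5.2) to $P/v$, which has dimension $2k$. Its middle coefficient satisfies $h_k(P/v)\ge h_{k-1}(P/v)=B$ by 0.5 (b). Therefore
$$\sum_{F\ni v}w_F=2\sum_{j=0}^{k-1}h_j(P/v)+h_k(P/v)\ge2A+B .$$
Summing over all vertices $v$, we find
$$\sum_Fn_Fw_F\ge n(2A+B).$$
Subtracting (3.2.1) gives (3.2.2). ∎

These two relations bound the average of the numbers $n_F$, taken with the weights $w_F$, by a constant independent of $n$. We now deduce that there are many small facets.

**3.3 Theorem.** *A $k$-neighborly $(2k+1)$-polytope with $n$ vertices has at least $\gamma_kn^k$ facets with at most $4k+3$ vertices, where*
$$\gamma_k^{-1}:=(2k+3)\binom{3k+1}{k-1}(2k+2)^{k-1}.$$

**Proof.** Multiply (3.2.2) by $3$ and subtract (3.2.1):
$$\sum_F(4k+4-n_F)\,w_F\ge3nB-2(n-4k-4)A.\tag{3.3.1}$$
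We have $B/A=(n-2k-1)/(n-k-2)$. Since $n\ge2k+2$, we also have
$$n(n-2k-1)-(n-4k-4)(n-k-2)=(3k+5)n-(4k+4)(k+2)\ge0 .$$
Hence $(n-4k-4)A\le nB$, and the right hand side of (3.3.1) is at least $nB$. Moreover,
$$B=\prod_{i=1}^{k-1}\frac{n-2k-2+i}{i}\ge\Bigl(\frac n{2k+2}\Bigr)^{k-1}.$$

On the left hand side of (3.3.1), only facets with $2k+1\le n_F\le4k+3$ give a positive term. Each such term is at most $(2k+3)\binom{3k+1}{k-1}$. The assertion follows. ∎

**Proof of the Neighborly Facet Theorem.** The lower bound of order $n^k$ is 3.3. For the upper bound, take the pyramid over a cyclic $2k$-polytope with $n-1$ vertices. It is $k$-neighborly and has $O(n^k)$ facets.

For $k=2$, we have $w_F=n_F-4$, $A=n-4$ and $B=n-5$. Multiply (3.2.2) by $4$ and subtract (3.2.1):
$$\sum_F(15-n_F)(n_F-4)\ge 24(n-4)+4n(n-5)-2(n-3)(n-4)=2n^2+18n-120 .$$
Since $n_F$ is an integer, each term on the left is at most $30$. Hence $f_4(P)\ge(n^2+9n-60)/15$. ∎

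In higher dimensions, sections 2 and 3 give two different bounds.

**3.4 Corollary.** *Fix $d\ge2k+1$. A $k$-neighborly $d$-polytope with $n$ vertices has $\Omega(n^{k/m})$ facets, where*
$$m:=\min\Bigl(d-2k,\ \Bigl\lfloor\frac{d+1-k}2\Bigr\rfloor\Bigr).$$
*In particular, if $d<3k$ and $n$ is large, then it has more facets than vertices.*

**Proof.** Let $N$ be the number of facets. Since $f_{k-1}=\binom nk$, inequality (2.4.1) gives $N^{\lfloor (d+1-k)/2\rfloor}=\Omega(n^k)$.

For the other bound, count the pairs $(G,H)$ where $H$ is a face of dimension $2k+1$ and $G$ is a facet of $H$. Each $H$ is $k$-neighborly; let $n_H$ be its number of vertices. Every $k$-set of vertices lies in some $H$. By 3.3, the number of pairs is therefore at least
$$\gamma_k\sum_Hn_H^k\ge\gamma_k\binom nk .$$
On the other hand, $H$ is an intersection of $d-2k-1$ facets of the polytope, and one further facet cuts out $G$. So there are at most $N^{d-2k}$ pairs. ∎

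## 4. Comparison with Previous Results

**4.1 The Upper Bound Theorem.** Applied directly to a $k$-partite family, the Upper Bound Theorem gives $|E|=O(N^{\lfloor d/2\rfloor})$. Theorem 2.2 replaces $d$ by $d+1-k$ when the density is bounded below. Some dependence on the density is necessary: a polygon has $N$ edges, although the exponent for $k=d=2$ is zero.

**4.2 Polytopes with few vertices and few facets.** As explained in [Er], a theorem of Edelsbrunner and Sharir [EdSh] bounds the number of faces of a $4$-polytope with $n$ vertices and $n$ facets by $O(n^{4/3})$. This contains the case $k=2$, $d=4$ of the Threshold Theorem, with a much better exponent. For $d<2k$, a power saving already follows from the Upper Bound Theorem. The range of interest is thus $2k\le d\le3k-2$ with $k\ge3$.

We have not tried to optimize $s(k)$, and our estimates are weak for sparse families of faces. They do not decide whether every $d$-polytope with at most $n$ vertices and at most $n$ facets has $O(n^{(d+1)/3})$ faces in total.

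**4.3 Neighborly polytopes.** Theorem 3.3 replaces the exponent $4/3$ of [Ma$_2$] for $2$-neighborly $5$-polytopes by the optimal exponent $2$. In that case, the only instance of 0.5 (b) that we use is $h_2\ge h_1$ for $4$-polytopes, which Kalai [Kal] proved by rigidity theory.

Iterated pyramids over cyclic polytopes give $k$-neighborly $d$-polytopes with $O(n^k)$ facets for every $d\ge2k$. For $d\ge2k+2$, we do not know whether this order is optimal. The proof of 3.2 does not extend to that range, because neighborliness no longer determines the whole toric $h$-polynomial.
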